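\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cut}{Cut}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\hX}{\hat{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\title{{\Large\bfseries A short proof of the Fermi bridge formula for the heat kernel}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short proof of Thompson's formula for the integral of a heat kernel over a submanifold. The original proof rests on a stratification of the cut locus and on the It\^o formula of Le and Barden. We replace both by two elementary facts: the squared distance to the submanifold is an infimum of smooth functions, and an infimum of supermartingales is a supermartingale.
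\end{abstract}

\section*{Introduction}

One can compare the heat kernel of a Riemannian manifold with a Gaussian by steering Brownian motion towards a target and recording the cost of doing so. Elworthy and Truman \cite{ET} obtained an exact formula in this way when the target is a pole, and Ndumu \cite{Nd} extended it to submanifolds. Thompson \cite{T} found a version which allows for an arbitrary cut locus. The purpose of this article is to simplify the proof of his theorem.

Throughout, $M$ is a connected, complete Riemannian manifold of dimension $m$ and $N\subset M$ is an embedded submanifold of dimension $n<m$, closed as a subset but possibly non-compact. We write $r_N$ for the distance to $N$. A \emph{regular domain} is a connected, relatively compact open set $D$ with smooth boundary. Denoting its Dirichlet heat kernel by $p^D$, we put
\begin{equation}\label{eq:pq}
p^D_t(x,N):=\int_N p^D_t(x,z)\,d\vol_N(z),\qquad
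q_t(x,N):=(2\pi t)^{-\frac{m-n}{2}}\exp\left[-\frac{r_N^2(x)}{2t}\right].
\end{equation}
The \emph{Fermi bridge} $\hX$ is a Brownian motion started at $x$ and pulled towards $N$ with speed $r_N/(T-s)$ at time $s<T$. If $\hat\tau_D$ is its exit time from $D$ then \cite[Theorem~4.1]{T} states that
\begin{equation}\label{eq:main}
p^D_T(x,N)=q_T(x,N)\lim_{t\uparrow T}\E\left[\one_{\{t<\hat\tau_D\}}\exp\left[\int_0^t\frac{r_N(\hX_s)}{T-s}\,(d\bA_s+d\bL_s)\right]\right].
\end{equation}
The term $d\bA$ measures the distortion of volume by the normal exponential map, and $\bL$ is a local time on the cut locus of $N$.

The difficulty in \eqref{eq:main} is that $r_N$ is not smooth. In \cite{T}, following \cite{T0}, it is overcome with three substantial results. The first decomposes the cut locus into hypersurfaces and a remainder of codimension at least two \cite{MM,AG}. The second is the polarity of that remainder. The third is the It\^o formula of Le and Barden \cite{LB} for functions with singularities along hypersurfaces, which is also used in the later work of Jensen and Sommer \cite{JS}. We will need none of the three. It will be enough to know that the cut locus is a closed set of volume zero.

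In Section \ref{sec:dist} we use the triangle inequality to write $r_N^2$, on a compact set, as an infimum of smooth functions with uniformly bounded derivatives. In Section \ref{sec:fermi} we deduce at once that $r_N^2(\hX)$ is a supermartingale after subtraction of a linear function of time. The local time $\bL$ is then read off from the Doob--Meyer decomposition. The argument requires no curvature comparison and no smoothing, and it treats all codimensions alike because no local time on $N$ appears. In Section \ref{sec:formula} we obtain \eqref{eq:main} in full generality, as Theorem \ref{th:main}.

The change of measure and the concluding Gaussian limit belong to the method of Elworthy and Truman, and we use them as Thompson does. Our contribution is the treatment of the cut locus, for which the closest earlier work is that of Kendall \cite{K} on the distance to a point; see also \cite{CKM}, \cite[Section~3.5]{Hsu} and \cite{KP}. From there we take the idea of first proving a supermartingale property, by moving the base point along a minimizing geodesic in the manner of Calabi \cite{Ca}. Kendall's method joins up local estimates along a sequence of stopping times near the cut locus and then passes to a limit. Taking an infimum makes both steps unnecessary. Lemma \ref{lem:inf} is a form of the Hopf--Lax formula and of the known semiconcavity of distance functions \cite{CS,MM}, while the Euclidean prototype of Proposition \ref{prop:ito} is the theorem of Meyer and Bouleau on convex functions of semimartingales, discussed in \cite{Gr}. None of these results is assumed below.

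\section{The Distance Function}\label{sec:dist}

We abbreviate
\[
u:=\tfrac12 r_N^2,\qquad C:=\Cut(N).
\]

\subsection{Fermi Coordinates}

We first recall the classical facts which give \eqref{eq:main} its meaning; see \cite[Chapter~8]{Gray}. Let $\mathcal M(N)$ consist of those normal vectors $\xi\in TN^\perp$ such that $r_N(\exp s\xi)=s\|\xi\|$ for some $s>1$. This is an open neighbourhood of the zero section, which $\exp$ maps diffeomorphically onto $M\setminus C$, and $C$ has volume zero. In particular $C$ is closed and does not meet $N$. Let $\theta_N$ be the Jacobian of the normal exponential map relative to $d\xi\,d\vol_N$. It equals $1$ on the zero section, and we write $\Theta_N$ for the corresponding function on $M\setminus C$.

In these coordinates $u=\frac12\|\xi\|^2$. By the Gauss lemma $\nabla u=r_N\frac{\partial}{\partial r_N}$ is the Euler vector field of the normal bundle, whose divergence relative to $d\xi\,d\vol_N$ is $m-n$. Hence
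\begin{equation}\label{eq:lap}
\|\nabla u\|^2=2u,\qquad \triangle u=m-n+r_N\frac{\partial}{\partial r_N}\log\Theta_N
\end{equation}
on $M\setminus C$. By convention, $\nabla u$ and $\triangle u$ vanish on $C$ and radial derivatives vanish on $N\cup C$.

\subsection{An Infimum of Smooth Functions}

\begin{lemma}\label{lem:inf}
Suppose that $K\subset M$ is compact. Then there is a countable family of functions $f_z\in C^\infty(M)$ such that $u=\inf_z f_z$ on $K$ and such that $\|\nabla f_z\|$ and $|\triangle f_z|$ are bounded on $K$, uniformly in $z$.
\end{lemma}

\begin{proof}
Since $d^2$ is smooth near the diagonal of $M\times M$, a partition of unity gives a smooth function $\psi\geq d^2$ on $M\times M$ with equality near the diagonal. Let $\rho:=\max_K r_N$ and choose $\epsilon\in(0,1)$ so small that $\psi(y,z)=d^2(y,z)$ whenever $y\in K$ and $d(y,z)\leq\epsilon\rho$. For $z$ in the compact set $K':=\{d(\cdot,K)\leq\rho\}$ define
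\[
f_z(y):=\frac{\psi(y,z)}{2\epsilon}+\frac{u(z)}{1-\epsilon}.
\]
The bounds on the derivatives hold by compactness. From $r_N(y)\leq d(y,z)+r_N(z)$ and $(a+b)^2\leq a^2/\epsilon+b^2/(1-\epsilon)$ we get $u\leq f_z$. Given $y\in K$, let $z$ be the point at distance $\epsilon r_N(y)$ from $y$ along a shortest geodesic to $N$. Then $r_N(z)=(1-\epsilon)r_N(y)$, so $f_z(y)=\epsilon u(y)+(1-\epsilon)u(y)=u(y)$. Finally, $f_z(y)$ is continuous in $z$, so we may restrict $z$ to a countable dense subset of $K'$.
\end{proof}

\section{Fermi Bridges}\label{sec:fermi}

Fix $T>0$, a regular domain $D$ and $x\in D$. Extended by zero, $p^D$ is continuous on $(0,\infty)\times M\times M$ and is the transition density of Brownian motion killed on leaving $D$; see \cite[Chapter~VII]{Ch} and \cite[Section~4.1]{Hsu}.

A Fermi bridge between $x$ and $N$ in time $T$ is a diffusion $\hX$ with $\hX_0=x$ and generator
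\[
\mathcal G_s:=\frac12\triangle-\frac{\nabla u}{T-s},
\]
run until time $T$ or until it explodes. The filtration is assumed to satisfy the usual conditions. If $U$ is a horizontal lift of $\hX$ then the martingale part $B$ of its antidevelopment is a Brownian motion in $\mathbb R^m$, and
\begin{equation}\label{eq:smooth}
df(\hX_s)=\langle\nabla f,U_s\,dB_s\rangle+\mathcal G_sf\,ds
\end{equation}
for $f\in C^\infty(M)$. Here and below, integrands are evaluated at $\hX_s$. We set $\hat\tau_D:=T$ if $\hX$ does not leave $D$. For the rest of this section we fix $t\in(0,T)$ and stop all processes, including $s$ itself, at $t\wedge\hat\tau_D$.

\subsection{Change of Measure}

The drift is bounded on $[0,t]\times\overline D$, so the process $Z$ given by $Z_0=1$ and
\begin{equation}\label{eq:Z}
d\log Z_s=\frac{\langle\nabla u,U_s\,dB_s\rangle}{T-s}-\frac{\|\nabla u\|^2}{2(T-s)^2}\,ds
\end{equation}
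is a positive martingale. By Girsanov's theorem, weighting by $Z_t$ turns $\hX$ into a Brownian motion up to time $t\wedge\hat\tau_D$. Therefore
\begin{equation}\label{eq:girs}
\E\left[\one_{\{t<\hat\tau_D\}}Z_t\,f(\hX_t)\right]=\int_M p^D_t(x,y)f(y)\,d\vol_M(y)
\end{equation}
for all Borel $f\geq0$. Since $t$ is arbitrary, the choice $f=\one_C$ and Fubini's theorem show that, almost surely,
\begin{equation}\label{eq:null}
\one_C(\hX_s)\,ds=0.
\end{equation}

\subsection{Radial Part}

\begin{proposition}\label{prop:ito}
The process $u(\hX)$ is a continuous semimartingale, and
\begin{equation}\label{eq:L}
\bL:=-\int_0^{\cdot}\frac{\one_C(\hX_s)}{r_N(\hX_s)}\,du(\hX_s)
\end{equation}
is continuous and non-decreasing. Moreover $\mathcal G_su(\hX_s)$ is almost surely integrable in $s$ and
\begin{equation}\label{eq:ito}
du(\hX_s)=\langle\nabla u,U_s\,dB_s\rangle+\mathcal G_su\,ds-r_N\,d\bL_s.
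\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:inf} to $\overline D$ and choose a constant $c$ with $\mathcal G_sf_z\leq c$ on $[0,t]\times\overline D$ for all $z$. By \eqref{eq:smooth} each $f_z(\hX_s)-cs$ is a supermartingale. So is their infimum $u(\hX_s)-cs$, because the conditional expectation of an infimum is at most the infimum of the conditional expectations. This supermartingale is bounded and continuous, so the Doob--Meyer theorem \cite[Section~1.4]{KS} gives a continuous martingale $S$ and a continuous non-decreasing process $R$ with
\[
du(\hX_s)=dS_s+c\,ds-dR_s.
\]
We examine this identity on and off the cut locus.

\emph{On the cut locus.} Let $\iota$ be any smooth embedding of $M$ in a Euclidean space. On the compact set $\overline D$ we have $|u(y)-u(y')|\leq c'\|\iota(y)-\iota(y')\|$ for some constant $c'$. Quadratic variations are limits of sums of squared increments, so
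\[
d[S]_s=d[u(\hX)]_s\leq c'^2\sum_j d[\iota^j(\hX)]_s=c'^2\sum_j\|\nabla\iota^j\|^2\,ds.
\]
Thus \eqref{eq:null} implies $\one_C\,dS=0$, and what remains is $-\one_C\,du(\hX)=\one_C\,dR$. Since $r_N$ is bounded away from zero on $C\cap\overline D$, it follows that $\bL$ is well defined, continuous and non-decreasing.

\emph{Off the cut locus.} Given a compact set $K\subset M\setminus C$, choose $f\in C^\infty(M)$ equal to $u$ near $K$. The semimartingale $(u-f)(\hX)$ vanishes near every time at which $\hX\in K$. Near such times its quadratic variation is constant, hence so is its martingale part \cite[Proposition~IV.1.13]{RY}, and hence so is its finite variation part. By \eqref{eq:smooth} this means that
\[
\one_K\,dS=\one_K\langle\nabla u,U\,dB\rangle,\qquad \one_K\,dR=\one_K\,(c-\mathcal G_su)\,ds.
\]
Let $K$ increase to $M\setminus C$, using dominated convergence in the first identity and monotone convergence in the second. As $R_t<\infty$, we find that $\mathcal G_su$ is integrable and that
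\[
\one_{M\setminus C}\,du(\hX)=\langle\nabla u,U\,dB\rangle+\mathcal G_su\,ds.
\]
Adding $\one_C\,du(\hX)=-r_N\,d\bL$ gives \eqref{eq:ito}.
\end{proof}

\subsection{Geometric Local Time}\label{ss:lt}

Formula \eqref{eq:L} involves neither $t$ nor $D$, so it defines $\bL$ throughout the lifetime of $\hX$. Let us check that this is the process which occurs in \cite{T}. There it is introduced as the term $\mathbb L$ in a decomposition
\begin{equation}\label{eq:T}
dr_N(\hX_s)=d\beta_s+\left(\frac12\triangle r_N-\frac{r_N}{T-s}\right)ds-d\mathbb L_s+dL^N_s,
\end{equation}
where $\beta$ is a real Brownian motion and the measures $d\mathbb L$ and $dL^N$ are carried by the times at which $\hX$ lies in $C$ and in $N$, respectively. For any such decomposition we have $du(\hX)=r_N\,dr_N(\hX)+\frac12ds$. Multiplication by $\one_C$ removes the terms in $ds$ and $d\beta$, by \eqref{eq:null}, and the term in $dL^N$, since $C\cap N=\emptyset$. This leaves $\one_C\,du(\hX)=-r_N\,d\mathbb L$, so $\mathbb L=\bL$.

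We use \eqref{eq:T} only to match notation. The description of $\mathbb L$ in \cite{T} by the jump of a normal derivative plays no part in our proof either, but it is easily seen from \eqref{eq:L} wherever the cut locus has two smooth sides.

\begin{example}
Suppose that on an open set disjoint from $N$ we have $r_N=\min(r_1,r_2)$, with $r_1$ and $r_2$ smooth and $\nabla r_1\neq\nabla r_2$. Near the hypersurface $\{r_1=r_2\}$ we can write $r_1-r_2=h\delta$, where $\delta$ is a signed distance to it and $h>0$ is smooth. Then $r_N=\frac12(r_1+r_2-h|\delta|)$, so Tanaka's formula and \eqref{eq:null} give
\[
d\bL=\tfrac12h\,d\ell=\tfrac12\|\nabla r_1-\nabla r_2\|\,d\ell
\]
while $\hX$ is in this set, where $\ell$ is the local time of $\delta(\hX)$ at zero. The coefficient is half the jump in the normal derivative of $r_N$.
\end{example}

\section{Heat Kernel Formula}\label{sec:formula}

We can now prove Thompson's theorem.

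\begin{theorem}\label{th:main}
Let $N$ be a closed embedded $n$-dimensional submanifold of a connected, complete $m$-dimensional Riemannian manifold $M$, with $0\leq n<m$. Let $D\subset M$ be a regular domain, let $x\in M$ and $T>0$, and let $\hX$ be a Fermi bridge between $x$ and $N$ in time $T$. Then
\[
p^D_T(x,N)=q_T(x,N)\lim_{t\uparrow T}\E\left[\one_{\{t<\hat\tau_D\}}\exp\left[\int_0^t\frac{r_N(\hX_s)}{T-s}\,(d\bA_s+d\bL_s)\right]\right],
\]
where $d\bA_s:=\frac{\partial}{\partial r_N}\log\Theta_N^{-1/2}(\hX_s)\,ds$ and $\bL$ is the geometric local time \eqref{eq:L} of $\hX$ on $\Cut(N)$.
\end{theorem}

\begin{proof}
Both sides vanish if $x\notin D$, so assume $x\in D$. By \eqref{eq:lap} and \eqref{eq:null} we have $\mathcal G_su\,ds=\big(\frac{m-n}{2}-\frac{2u}{T-s}\big)ds-r_N\,d\bA_s$. The product rule, Proposition \ref{prop:ito} and \eqref{eq:Z} therefore give
\begin{align*}
d\log q_{T-s}(\hX_s,N)
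&=\left(\frac{m-n}{2(T-s)}-\frac{u}{(T-s)^2}\right)ds-\frac{du(\hX_s)}{T-s}\\
&=-d\log Z_s+\frac{r_N}{T-s}\,(d\bA_s+d\bL_s)
\end{align*}
for $s<\hat\tau_D$. Integrating, exponentiating and applying \eqref{eq:girs} to $f=q_{T-t}(\cdot,N)$, we obtain
\begin{multline}\label{eq:finite}
q_T(x,N)\,\E\left[\one_{\{t<\hat\tau_D\}}\exp\left[\int_0^t\frac{r_N(\hX_s)}{T-s}\,(d\bA_s+d\bL_s)\right]\right]\\
=\int_Mp^D_t(x,y)\,q_{T-t}(y,N)\,d\vol_M(y)
\end{multline}
for every $t\in(0,T)$. In Fermi coordinates the right-hand side equals
\[
\int_N\int_{T_zN^\perp}g_t\big(\sqrt{T-t}\,\xi\big)\,\gamma_z(d\xi)\,d\vol_N(z),\qquad
g_t(\xi):=\one_{\mathcal M(N)}(\xi)\,\theta_N(\xi)\,p^D_t(x,\exp\xi),
\]
where $\gamma_z$ is the standard Gaussian measure on $T_zN^\perp$. If $g_t(\xi)\neq0$ then $\|\xi\|\leq\rho:=\max_{\overline D}r_N$ and the base point of $\xi$ is within distance $\rho$ of $\overline D$. Since $N$ is closed and $M$ is complete, these conditions confine $\xi$ to a fixed compact subset of $TN^\perp$, on which $g_t$ is bounded uniformly in $t\in[T/2,T]$. As $t\uparrow T$ the integrand tends to $p^D_T(x,z)$, so by dominated convergence \eqref{eq:finite} tends to $p^D_T(x,N)$.
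\end{proof}

The formula for the minimal heat kernel $p^M$, which is \cite[Theorem~4.2]{T}, follows as it does there. We define $p^M_T(x,N)$ by analogy with \eqref{eq:pq}.

\begin{corollary}
If $D_1\subset D_2\subset\cdots$ are regular domains with union $M$ then
\[
p^M_T(x,N)=q_T(x,N)\lim_{i\uparrow\infty}\lim_{t\uparrow T}\E\left[\one_{\{t<\hat\tau_{D_i}\}}\exp\left[\int_0^t\frac{r_N(\hX_s)}{T-s}\,(d\bA_s+d\bL_s)\right]\right].
\]
\end{corollary}

\begin{proof}
The kernels $p^{D_i}$ increase to $p^M$, so we may apply Theorem \ref{th:main} to each $D_i$ and use monotone convergence on $N$.
\end{proof}

\end{document}
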